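\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\AT}{\operatorname{AT}}

\title{On the choosability of even-hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{even-hole-free} if none of its induced cycles has even
length. A graph $G$ is \emph{chromatic-choosable} if it can be coloured
from any lists of size $\chi(G)$. Greedy colouring shows that lists of
about twice this size suffice for even-hole-free graphs.

We prove that every even-hole-free graph is chromatic-choosable. In
fact, its Alon--Tarsi number equals its chromatic number, over every
field. Over the field with two elements, this equality for all induced
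subgraphs characterises even-hole-free graphs. It follows that for
every fixed $k$, the $k$-choosability of an even-hole-free graph can be
decided in polynomial time. The proof uses no structural description of
the class. It rests on a result valid in all graphs: deleting a stable
set that does not contain half of a hole lowers the Alon--Tarsi number
by at most one.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{colouring} of a
graph $G$ gives a colour to each vertex so that adjacent vertices have
different colours. We write $\chi(G)$ for the least number of colours
in a colouring and $\omega(G)$ for the largest size of a clique. A graph
is \emph{$\cal H$-free} if none of its induced subgraphs is isomorphic
to a member of $\cal H$. A \emph{hole} is an induced cycle of length at
least four, and a graph is \emph{even-hole-free} if all its holes have
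odd length.

Preissmann, Robin and Trotignon~\cite{PRT} studied the colouring of
antiprismatic graphs, one of the classes left open in the complexity
classification of colouring for forbidden induced subgraphs on four
vertices~\cite{LM}. Another class on their list is that of
$\{C_4,4K_1\}$-free graphs (see~\cite{RT} for recent work). These
graphs have no even hole except possibly $C_6$. Thus their study is a
test case for the older problem of understanding the colourings of
even-hole-free graphs, for which we refer to the survey~\cite{V}. The
usual approach to such classes is through a structural description. For
even-hole-free graphs only decomposition theorems are known, and
optimal colourings have been obtained from structure only in
subclasses, for instance in~\cite{CSHV,Penev}.

We prove an exact colouring theorem for the whole class. It concerns
list colouring, which was introduced by Vizing~\cite{Vizing} and by
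Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Given a list $L(v)$ of colours
for each vertex $v$, an \emph{$L$-colouring} is a colouring in which
each vertex gets a colour from its list. The graph $G$ is
\emph{$k$-choosable} if it has an $L$-colouring whenever all lists have
size at least $k$, and the least such $k$ is the \emph{choice number}
$\ch(G)$. Always $\ch(G)\geq\chi(G)$, and $G$ is
\emph{chromatic-choosable} if equality holds. The choice number is
unbounded already for bipartite graphs~\cite{ERT}. Classes where
equality is known include chordal graphs~\cite{TV}, line graphs of
bipartite multigraphs~\cite{Galvin}, graphs with at most $2\chi+1$
vertices~\cite{NRW} and, very recently, claw-free perfect
graphs~\cite{MNS}. See~\cite{VSN} for a survey.

To our knowledge, the previous bounds on the choice number of a general
even-hole-free graph $G$ all come from greedy colouring. Let $\beta(G)$
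be one plus the degeneracy of $G$, so that $\ch(G)\leq\beta(G)$.

\begin{itemize}
\item Markossian, Gasparian and Reed~\cite{MGR} proved that
  $\beta(G)\leq 2\chi(G)-2$ when $G$ has an edge.
\item Chudnovsky and Seymour~\cite{CS} proved that $G$ has a vertex
  whose neighbourhood is the union of two cliques. This gives
  $\beta(G)\leq 2\omega(G)-1$.
\item Kloks, M\"uller and Vu\v{s}kovi\'c~\cite{KMV} proved that
  $\beta(G)=\chi(G)$ when $G$ is also diamond-free.
\end{itemize}

The last equality is far from true in general. Replacing each vertex of
$C_5$ by a clique of size $m$ gives an even-hole-free graph with
$\beta=3m$ and $\chi=\lceil 5m/2\rceil$.

Our main result is that \emph{every even-hole-free graph is
chromatic-choosable}. More precisely, we prove in Theorem~\ref{t:main}
that every even-hole-free graph $G$ satisfies
$$\chi(G)=\ch(G)=\chi_P(G)=\AT(G).$$
Here $\chi_P$ is the paint number, which is the on-line version of the
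choice number, and $\AT$ is the Alon--Tarsi number. The conclusion
survives when a clique is precoloured, when list sizes are adapted
locally to a given colouring, and when each vertex needs several
colours. A parity version of it holds for all induced subgraphs of $G$
if and only if $G$ is even-hole-free (Theorem~\ref{t:char}).

The only property of even-hole-free graphs that we use is that any two
stable sets induce a forest, an observation that also underlies the
bound of~\cite{MGR}. We combine it with the polynomial method of Alon
and Tarsi~\cite{AT}. A known way to apply this method is to arrange
that a single colouring contributes to an interpolation formula.
Akbari, Mirrokni and Sadjad~\cite{AMS} did so for graphs that are
uniquely colourable from lists of total size $|V|+|E|$, and Karasev and
Petrov~\cite{KP} did so for other polynomials. Our graphs may have very
many optimal colourings. The new ingredient is a polynomial that
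vanishes on all colourings except those having one prescribed colour
class, and whose degree is just small enough for interpolation to
apply.

\subsection*{Outline}

Section~\ref{sec:def} contains the definitions and the facts that we
need about the graph polynomial.

In Section~\ref{sec:add}, we bound the effect on this polynomial of
adding a stable set to an arbitrary graph. This is the core of the
proof.

In Section~\ref{sec:list}, we derive the main theorem, its refinements
and its algorithmic consequences.

In Section~\ref{sec:char}, we characterise even-hole-free graphs by
their colouring properties.

Section~\ref{sec:concl} discusses sharpness and what remains open.

\section{Definitions, notation and the graph polynomial}
\label{sec:def}

Let $G=(V,E)$ be a graph. We write $N(v)$ for the set of neighbours of
$v$, and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V$, we write $G[X]$ for
the subgraph induced by $X$, and $G-X=G[V\sm X]$. For disjoint
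$X,Y\subseteq V$, the number of edges between $X$ and $Y$ is $e(X,Y)$.

Fix a linear order on $V$ and a variable $x_v$ for each $v\in V$. The
\emph{graph polynomial} of $G$ is
$$f_G=\prod_{uv\in E,\ u<v}(x_u-x_v).$$
It is homogeneous of degree $|E|$ and has integer coefficients. Only
its sign depends on the order. A map $c$ from $V$ to a field is a
colouring if and only if $f_G(c)\neq 0$.

Let $\ell$ map $V$ to the positive integers. A monomial
$\prod_v x_v^{\alpha(v)}$ is \emph{$\ell$-bounded} if
$\alpha(v)\leq\ell(v)-1$ for all $v$. The graph $G$ is
\emph{$\ell$-AT over} a field $F$ if some $\ell$-bounded monomial has a
coefficient in $f_G$ that is non-zero in $F$. This property is preserved
when $\ell$ increases. The graph with no vertices has it, because its
polynomial is $1$. When $\ell$ is a constant $k$, we write $k$-AT. The
\emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that $G$ is
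$k$-AT over $\mathbb Q$.

In on-line list colouring, the colours are revealed one at a time,
together with the set of vertices whose lists contain them. The
vertices that receive a colour must be chosen as soon as it is
revealed. The \emph{paint number} $\chi_P(G)$ is the least $k$ such that
lists of size $k$ always suffice under this rule~\cite{Schauz10,Zhu}.

\begin{theorem}[Alon and Tarsi~\cite{AT}; Schauz~\cite{Schauz10} for $\chi_P$]
\label{t:AT}
If $G$ is $\ell$-AT over $\mathbb Q$ and $|L(v)|\geq\ell(v)$ for all
$v$, then $G$ has an $L$-colouring. Moreover,
$\chi(G)\leq\ch(G)\leq\chi_P(G)\leq\AT(G)$.
\end{theorem}

For a finite subset $A$ of a field and $a\in A$, let
$\pi_A(a)=\prod_{b\in A\sm\{a\}}(a-b)$. The following form of Alon's
Combinatorial Nullstellensatz~\cite{Alon} appears
in~\cite{KP,Lason,Schauz08}. We recall its proof.

\begin{lemma}\label{l:coef}
Let $K$ be a field, and let $A_v$ be a finite non-empty subset of $K$
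for each $v\in V$. Let $P\in K[x_v:v\in V]$ have total degree at most
$\sum_v(|A_v|-1)$. Then the coefficient of $\prod_v x_v^{|A_v|-1}$ in
$P$ is
$$\sum_{c\,\in\,\prod_v A_v}\frac{P(c)}{\prod_v\pi_{A_v}(c(v))}.$$
In particular, if this coefficient is non-zero, then $P(c)\neq 0$ for
some $c\in\prod_vA_v$.
\end{lemma}

\begin{proof}
By linearity we may assume that $P=\prod_vx_v^{\alpha(v)}$. The sum is
then the product over $v$ of
$\sum_{a\in A_v}a^{\alpha(v)}/\pi_{A_v}(a)$. For $0\leq j\leq|A|-1$,
interpolate $X^j$ on $A$ and compare the coefficients of $X^{|A|-1}$.
This shows that $\sum_{a\in A}a^j/\pi_A(a)$ is $1$ if $j=|A|-1$, and $0$
if $j<|A|-1$. By the bound on the degree, either $\alpha(v)=|A_v|-1$
for every $v$, or $\alpha(v)<|A_v|-1$ for some $v$. The lemma follows.
\end{proof}

\subsection*{Safe stable sets}

A stable set $T$ of $G$ is \emph{safe} if no hole of $G$ has exactly
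half of its vertices in $T$. Such a hole would have even length, so all
stable sets of an even-hole-free graph are safe.

\begin{lemma}\label{l:forest}
If $T$ is a safe stable set of $G$, $T'\subseteq T$, and $S$ is a stable
set of $G-T$, then $G[S\cup T']$ is a forest.
\end{lemma}

\begin{proof}
Otherwise, take a shortest cycle of the bipartite graph $G[S\cup T']$.
It is a hole of $G$, and its vertices are alternately in $S$ and in
$T'$. This contradicts $T$ being safe.
\end{proof}

\section{Adding a stable set}
\label{sec:add}

Adding a stable set to a graph raises the chromatic number by at most
one. Complete bipartite graphs show that nothing similar holds for the
choice number. This section shows that safe stable sets behave well.

\begin{theorem}\label{t:add}
Let $T$ be a safe stable set of a graph $G$, let $r\in T$, and let $W$
be the set of vertices with a neighbour in $T$. Suppose that $G-T$ is
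$\ell$-AT over a field $F$. Then $G$ is $\ell^+$-AT over $F$, where
$$
\ell^+(u)=
\begin{cases}
\ell(u) & \text{if } u\notin T\cup W,\\
\ell(u)+1 & \text{if } u\in W,\\
1+\max\{\ell(w): w\in N(u)\} & \text{if } u\in T\sm\{r\},\\
1 & \text{if } u=r,
\end{cases}
$$
and the maximum of the empty set is $0$. In particular,
$\AT(G)\leq\AT(G-T)+1$.
\end{theorem}

We keep this notation throughout the section. We write $V=V(G)$, and
$d(w)=|N(w)\cap T|$ for $w\in W$. Let $K$ be an infinite field
containing $F$, and let $t_0=0,t_1,t_2,\dots$ be distinct elements of
$K$. For $w\in V\sm T$, let $A_w=\{t_1,\dots,t_{\ell(w)}\}$. For
$u\in V$, let
$$
B_u=
\begin{cases}
A_u & \text{if } u\notin T\cup W,\\
A_u\cup\{0\} & \text{if } u\in W,\\
\{t_0,t_1,\dots,t_{\ell^+(u)-1}\} & \text{if } u\in T.
\end{cases}
$$
So $|B_u|=\ell^+(u)$ for every $u$, and $B_r=\{0\}$. The definition of
$\ell^+$ gives
\begin{equation}\label{e:nested}
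B_w\subseteq B_v\qquad\text{for all } v\in T\sm\{r\}\text{ and } w\in N(v).
\end{equation}

A $B$-colouring of $G$ is \emph{special} if the set of vertices of
colour $0$ is exactly $T$. Restriction to $V\sm T$ is a bijection from
the special $B$-colourings of $G$ to the $A$-colourings of $G-T$. Such
colourings exist by Lemma~\ref{l:coef}, because $G-T$ is $\ell$-AT over
$F$. Set
\begin{equation}\label{e:D}
D=|W|+\sum_{v\in T}(\ell^+(v)-1)-e(W,T).
\end{equation}

We need a polynomial of degree at most $D$ that picks out the special
colourings. The obvious candidate is the product of the variables $x_w$
for $w\in W$ and of the factors $x_v-b$ for $v\in T$ and
$b\in B_v\sm\{0\}$. Its degree is $D+e(W,T)$, so we have to save one
unit for each edge between $W$ and $T$. Lemma~\ref{l:forest} makes this
possible.

\subsection{Counting components}

Let $c$ be a $B$-colouring of $G$. For $i\geq 0$, define
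\begin{align*}
S_i&=\{w\in W: c(w)=t_i\},\\
R_i&=\{v\in T: t_i\in B_v\text{ and } c(v)\neq t_i\},\\
m_i&=|S_i|+|R_i|-e(S_i,T).
\end{align*}
Only finitely many $m_i$ are non-zero. Note that $r$ belongs to no
$R_i$.

\begin{lemma}\label{l:count}
For every $B$-colouring $c$ of $G$, the following hold.
\begin{enumerate}
\item $m_i\geq 0$ for all $i$.
\item $m_0=0$ if and only if $c$ is special.
\item $\sum_i m_i=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w\in S_i$ is adjacent to $v\in T\sm\{r\}$. Then
$t_i\in B_v$ by~\eqref{e:nested}, and $c(v)\neq c(w)=t_i$. So
$v\in R_i$. Hence all edges between $S_i$ and $T$ belong to the graph
$$H_i=G[S_i\cup R_i\cup\{r\}].$$
The set $S_i$ is stable, so $H_i$ is a forest by
Lemma~\ref{l:forest}. It has $|S_i|+|R_i|+1$ vertices and $e(S_i,T)$
edges, and therefore $m_i+1$ components. It contains $r$, so
$m_i\geq 0$.

Since $c(r)=0$, the vertex $r$ is isolated in $H_0$. So $m_0=0$ if and
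only if $S_0$ and $R_0$ are both empty. As $0\in B_v$ for all $v\in T$,
this says that all vertices of $T$, and no vertex of $W$, have colour
$0$. No other vertex has $0$ in its list, so this proves the second
statement.

The sets $S_i$ partition $W$, and each $v\in T$ lies in exactly
$\ell^+(v)-1$ of the sets $R_i$. This proves the third statement.
\end{proof}

Since a $B$-colouring exists, we have in particular $D\geq 0$.

\subsection{Selecting a colour class}

\begin{lemma}\label{l:select}
There is a polynomial $g\in K[x_u:u\in V]$ of total degree at most $D$
such that, for every $B$-colouring $c$ of $G$,
$$
g(c)=
\begin{cases}
\displaystyle\prod_{w\in W}c(w)^{1-d(w)}\ \prod_{v\in T}\ \prod_{b\in B_v\sm\{0\}}b
 & \text{if $c$ is special},\\[3ex]
0 & \text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Consider the following formal power series in a new variable $z$, with
coefficients in $K[x_u:u\in V]$:
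$$
C(z)=\prod_{w\in W}(1+zx_w)^{1-d(w)}\ \prod_{v\in T}
\Bigl((1+zx_v)^{-1}\prod_{b\in B_v}(1+zb)\Bigr).
$$
Negative powers are expanded using
$(1+zx)^{-1}=\sum_{j\geq 0}(-zx)^j$. In each factor, and hence in
$C(z)$, the coefficient of $z^j$ is a polynomial of total degree at
most $j$. Let $g$ be the coefficient of $z^D$ in $C(z)$.

Let $c$ be a $B$-colouring, and substitute $c(u)$ for $x_u$ for every
$u$. The product over $W$ becomes
$\prod_i(1+zt_i)^{|S_i|-e(S_i,T)}$, and the product over $T$ becomes
$\prod_i(1+zt_i)^{|R_i|}$. Since $t_0=0$, it follows that $g(c)$ is the
coefficient of $z^D$ in
$$\prod_{i\geq 1}(1+zt_i)^{m_i}.$$
By Lemma~\ref{l:count}, no exponent here is negative, so this is a
polynomial in $z$, of degree $D-m_0$.

If $c$ is not special, then $m_0>0$ and so $g(c)=0$. If $c$ is special,
then $m_0=0$, and $g(c)$ is the leading coefficient
$\prod_{i\geq 1}t_i^{m_i}$. In this case no vertex of $W$ has colour $0$
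and all vertices of $T$ do. Hence
$$
\prod_{i\geq1}t_i^{|S_i|-e(S_i,T)}=\prod_{w\in W}c(w)^{1-d(w)}
\quad\text{and}\quad
\prod_{i\geq1}t_i^{|R_i|}=\prod_{v\in T}\ \prod_{b\in B_v\sm\{0\}}b,
$$
which gives the stated value.
\end{proof}

The definition of $g$ borrows an idea from algebraic geometry. There,
the top Chern class of a formal difference of vector bundles is used to
detect when two representations coincide, as in the work of King and
Walter~\cite{KW}. None of that theory is needed here.

\subsection{Proof of Theorem~\ref{t:add}}

Let $\prod_w x_w^{\alpha(w)}$ be an $\ell$-bounded monomial whose
coefficient $\gamma$ in $f_{G-T}$ is non-zero in $F$. Set
$$h=\prod_{w\in V\sm T}x_w^{\ell(w)-1-\alpha(w)}.$$
Then $hf_{G-T}$ has degree $\sum_{w\in V\sm T}(\ell(w)-1)$, and its
coefficient at $\prod_wx_w^{\ell(w)-1}$ is $\gamma$. By
Lemma~\ref{l:coef},
\begin{equation}\label{e:gamma}
\gamma=\sum_{c'}\frac{h(c')\,f_{G-T}(c')}{\prod_{w\in V\sm T}\pi_{A_w}(c'(w))},
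\end{equation}
where $c'$ ranges over the $A$-colourings of $G-T$, since $f_{G-T}$
vanishes at all other points of $\prod_wA_w$.

Order $V$ so that $T$ comes last. Then $f_G$ is the product of
$f_{G-T}$ and of the factors $x_w-x_v$ for all edges $wv$ with $w\in W$
and $v\in T$. Let $g$ be given by Lemma~\ref{l:select}, and let
$P=ghf_G$. By~\eqref{e:D},
$$
\deg P\leq D+\sum_{w\in V\sm T}(\ell(w)-1)+e(W,T)=\sum_{u\in V}(\ell^+(u)-1).
$$
So Lemma~\ref{l:coef} applies to $P$ and the sets $B_u$. It shows that
the coefficient of $M=\prod_{u\in V}x_u^{\ell^+(u)-1}$ in $P$ is
\begin{equation}\label{e:sum}
\sum_{c\,\in\,\prod_uB_u}\frac{g(c)\,h(c)\,f_G(c)}{\prod_{u\in V}\pi_{B_u}(c(u))}.
\end{equation}
If $c$ is not a colouring, then $f_G(c)=0$. If $c$ is a colouring that
is not special, then $g(c)=0$. So only special colourings contribute.

Let $c$ be special, and let $c'$ be its restriction to $V\sm T$. Then
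$f_G(c)=f_{G-T}(c')\prod_{w\in W}c(w)^{d(w)}$, and
Lemma~\ref{l:select} gives
$$
g(c)\,f_G(c)=f_{G-T}(c')\ \prod_{w\in W}c(w)\ \prod_{v\in T}\ \prod_{b\in B_v\sm\{0\}}b.
$$
The factors of the denominator are
$$
\pi_{B_u}(c(u))=
\begin{cases}
\pi_{A_u}(c(u)) & \text{if } u\notin T\cup W,\\
c(u)\,\pi_{A_u}(c(u)) & \text{if } u\in W,\\
(-1)^{\ell^+(u)-1}\prod_{b\in B_u\sm\{0\}}b & \text{if } u\in T.
\end{cases}
$$
Hence the term of $c$ in~\eqref{e:sum} is $\varepsilon$ times the term
of $c'$ in~\eqref{e:gamma}, where
$\varepsilon=\prod_{v\in T}(-1)^{\ell^+(v)-1}$ does not depend on $c$.
Since $c\mapsto c'$ is a bijection, the coefficient of $M$ in $P$ is
$\varepsilon\gamma$, which is non-zero.

This coefficient of $P=(gh)f_G$ is a $K$-linear combination of the
coefficients in $f_G$ of the monomials that divide $M$. These are
exactly the $\ell^+$-bounded monomials. So one of them has a
coefficient in $f_G$ that is non-zero in $K$, and hence in $F$. Thus
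$G$ is $\ell^+$-AT over $F$. The last assertion of the theorem is the
case where $F=\mathbb Q$ and $\ell$ is constant. \qed

\section{List colouring of even-hole-free graphs}
\label{sec:list}

We now add the classes of a colouring one after the other. The next
statement does not require the graph to be even-hole-free.

\begin{theorem}\label{t:classes}
Let $T_1,\dots,T_k$ be a partition of $V(G)$ into non-empty stable
sets. Suppose that $T_i$ is safe in $G_i=G[T_1\cup\dots\cup T_i]$ for
every $i$, and choose a vertex $r_i\in T_i$. Then there is a function
$\ell$ such that $G$ is $\ell$-AT over every field and
\begin{enumerate}
\item $\ell(v)\leq\max\{j: T_j\cap N[v]\neq\emptyset\}\leq k$ for every
  vertex $v$;
\item $\ell(r_i)\leq k-i+1$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_0$ be the graph with no vertices, and let $\ell_0$ be the empty
function. For $i=1,\dots,k$, let $\ell_i=\ell_{i-1}^+$ be the function
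defined in Theorem~\ref{t:add} for the graph $G_i$, the set $T_i$ and
the vertex $r_i$. By induction, $G_i$ is $\ell_i$-AT over every field.
We take $\ell=\ell_k$.

We claim that every vertex $v$ of $G_i$ satisfies
$\ell_i(v)\leq\max\{j\leq i: T_j\cap N[v]\neq\emptyset\}$. Suppose this
holds for $i-1$. Then all values of $\ell_{i-1}$ are at most $i-1$, so
all values of $\ell_i$ are at most $i$. This proves the claim when
$N[v]$ meets $T_i$. Otherwise $\ell_i(v)=\ell_{i-1}(v)$, and the claim
holds by induction. This gives the first property.

Finally $\ell_i(r_i)=1$, and the value at $r_i$ increases by at most one
in each of the $k-i$ later steps. This gives the second property.
\end{proof}

\begin{theorem}\label{t:main}
Every even-hole-free graph $G$ with at least one vertex is $\chi(G)$-AT
over every field. Consequently, $\chi(G)=\ch(G)=\chi_P(G)=\AT(G)$.
\end{theorem}

\begin{proof}
Every stable set of every induced subgraph of $G$ is safe in that
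subgraph. Apply Theorem~\ref{t:classes} to the classes of an optimal
colouring, and then apply Theorem~\ref{t:AT}.
\end{proof}

So every upper bound on the chromatic number of a class of
even-hole-free graphs is also a bound on its choice number. For
example, the bound $\lceil 5\omega/4\rceil$ of Huang, Zhou and
Chang~\cite{HZC} for even-hole-free graphs with no induced path on seven
vertices holds for list colouring as well.

\subsection{Local lists and precoloured cliques}

The two properties in Theorem~\ref{t:classes} allow some of the lists
to be shorter.

\begin{theorem}\label{t:local}
Let $G$ be an even-hole-free graph.
\begin{enumerate}
\item Let $\varphi$ be a colouring of $G$ with positive integers. If
  $|L(v)|\geq\max_{u\in N[v]}\varphi(u)$ for every vertex $v$, then $G$
  has an $L$-colouring.
\item Let $Q$ be a clique of $G$, and suppose that $|L(v)|\geq\chi(G)$
  for every $v\notin Q$. Then every colouring of $Q$ extends to a
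  colouring of $G$ in which each $v\notin Q$ gets a colour from $L(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first statement, renumber the colours used by $\varphi$ as
$1,\dots,k$, keeping their order. This does not increase any value of
$\varphi$. Then apply Theorems~\ref{t:classes} and~\ref{t:AT} with
$T_i=\varphi^{-1}(i)$.

For the second, let $k=\chi(G)$ and $Q=\{u_1,\dots,u_q\}$, and let $a_j$
be the colour given to $u_j$. Number the classes of an optimal
colouring so that $u_j\in T_{k-j+1}$, and choose $r_{k-j+1}=u_j$.
Theorem~\ref{t:classes} gives a function $\ell\leq k$ with
$\ell(u_j)\leq j$. Set $L(u_j)=\{a_1,\dots,a_j\}$. By
Theorem~\ref{t:AT}, $G$ has an $L$-colouring. Since $Q$ is a clique,
induction on $j$ shows that it gives colour $a_j$ to $u_j$.
\end{proof}

\subsection{Several colours for each vertex}

Let $b$ map $V(G)$ to the positive integers. The graph $G$ is
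\emph{$(a:b)$-choosable} if, from any lists of size $a$, one can select
$b(v)$ colours for each vertex $v$ so that adjacent vertices get
disjoint sets. It is \emph{$(a:b)$-colourable} if this can be done when
all the lists are equal. For constant $b$, Erd\H{o}s, Rubin and
Taylor~\cite{ERT} asked whether $(a:b)$-choosable graphs are
$(am:bm)$-choosable for all $m$. Tuza and Voigt~\cite{TV} proved this
for chordal graphs, and Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} disproved
it in general.

\begin{theorem}\label{t:multi}
An even-hole-free graph is $(a:b)$-choosable if and only if it is
$(a:b)$-colourable. In that case it is $(am:bm)$-choosable for every
positive integer $m$.
\end{theorem}

\begin{proof}
Suppose that $G$ is even-hole-free and $(a:b)$-colourable. Form $G'$ by
replacing each vertex $v$ with a clique of $b(v)$ copies, where copies
of distinct vertices are adjacent exactly when these vertices are
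adjacent in $G$. Two copies of one vertex have the same closed
neighbourhood, so no hole contains both. Hence $G'$ is even-hole-free.
Since $\chi(G')\leq a$, Theorem~\ref{t:main} shows that $G'$ is
$a$-choosable. Giving the list of $v$ to all its copies, we see that
$G$ is $(a:b)$-choosable. The converse is immediate.

Replacing each colour with $m$ new colours shows that $G$ is also
$(am:bm)$-colourable. By the first part, it is $(am:bm)$-choosable.
\end{proof}

\subsection{Deciding choosability}

For each fixed $k\geq 3$, deciding whether a graph is $k$-choosable is
$\Pi_2^p$-complete, even for bipartite graphs~\cite{GT}. We use the
following consequence of a logarithmic bound on treewidth.

\begin{theorem}[Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl~\cite{CGHLS}]
\label{t:CGHLS}
For every fixed $k$, one can decide in polynomial time whether an
even-hole-free graph has chromatic number at most $k$.
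\end{theorem}

\begin{theorem}\label{t:algo}
For every fixed $k$, one can decide in polynomial time whether an
even-hole-free graph is $k$-choosable. When $k$ is part of the input,
the problem is in NP.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, an even-hole-free graph $G$ is $k$-choosable if
and only if $\chi(G)\leq k$. The first statement follows from
Theorem~\ref{t:CGHLS}. For the second, a colouring with at most $k$
colours is a certificate.
\end{proof}

In the same way, an algorithm that colours a class of even-hole-free
graphs optimally also computes the choice number, the paint number and
the Alon--Tarsi number in that class. So all three can be computed in
polynomial time for $\{C_4,C_6,4K_1\}$-free graphs by~\cite{Penev}, and
for (cap, even hole)-free graphs by~\cite{CSHV}.

\section{A characterisation of even-hole-free graphs}
\label{sec:char}

Even cycles are chromatic-choosable, so this property does not
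characterise the class. Theorem~\ref{t:main} in characteristic two
does.

A set of arcs of an oriented graph is \emph{Eulerian} if each vertex is
the head of as many of these arcs as it is the tail of. The empty set
is Eulerian. A \emph{signature} of a graph $H$ is a map
$\sigma:E(H)\to\{-1,1\}$. Let $M_k$ be $\{\pm1,\dots,\pm k/2\}$ if $k$
is even, and $\{0,\pm1,\dots,\pm(k-1)/2\}$ if $k$ is odd. Following
M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera~\cite{MRS}, the signed graph
$(H,\sigma)$ is \emph{$k$-colourable} if some map $c:V(H)\to M_k$
satisfies $c(u)\neq\sigma(uv)c(v)$ for all edges $uv$.

\begin{theorem}\label{t:char}
For a graph $G$, the following are equivalent, where $H$ ranges over
the induced subgraphs of $G$ with at least one vertex.
\begin{enumerate}
\item $G$ is even-hole-free.
\item Every $H$ has an orientation in which all out-degrees are less
  than $\chi(H)$ and the number of Eulerian sets of arcs is odd.
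\item For every $H$ and every signature $\sigma$ of $H$, the signed
  graph $(H,\sigma)$ is $\chi(H)$-colourable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first recall an observation of Alon and Tarsi~\cite{AT}. Expanding
$f_H$ amounts to choosing one end of each edge, which we view as its
tail. So, modulo $2$, the coefficient of $\prod_vx_v^{\alpha(v)}$ is the
number of orientations in which each $v$ has out-degree $\alpha(v)$.
Given one such orientation, all of them are obtained by reversing its
Eulerian sets of arcs, and distinct sets give distinct orientations.
Hence the second statement says exactly that every $H$ is $\chi(H)$-AT
over $\mathbb F_2$. By Theorem~\ref{t:main}, the first statement
implies the second.

Assume the second statement, and let $k=\chi(H)$. The polynomial
$$\prod_{uv\in E(H),\ u<v}(x_u-\sigma(uv)x_v)$$
is homogeneous and congruent to $f_H$ modulo $2$. So some monomial
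$\prod_vx_v^{\alpha(v)}$ with all $\alpha(v)<k$ has an odd coefficient
in it. Apply Lemma~\ref{l:coef} over $\mathbb Q$, with sets
$A_v\subseteq M_k$ of size $\alpha(v)+1$. We obtain a point where the
polynomial does not vanish, that is, a $k$-colouring of $(H,\sigma)$.

Finally, suppose that $H$ is an even hole of $G$, so $\chi(H)=2$. Let
$\sigma$ be $-1$ on exactly one edge. A colouring of $(H,\sigma)$ with
values in $\{-1,1\}$ keeps its value along this edge and changes sign
along each of the others. It would change sign an odd number of times
around $H$, which is impossible. So the third statement implies the
first.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

No even length can be allowed in Theorem~\ref{t:main}. For $j\geq2$,
two cycles of length $2j$ sharing one vertex form a bipartite graph
whose holes all have length $2j$. It is not $2$-choosable, by the
description of $2$-choosable graphs in~\cite{ERT}. This graph has a
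stable set of size four, so we may still ask whether all
$\{C_4,4K_1\}$-free graphs are chromatic-choosable. By
Theorem~\ref{t:classes}, such a graph is chromatic-choosable whenever it
has an optimal colouring in which no class is half of an induced $C_6$.

We do not settle the complexity of computing the chromatic number of an
even-hole-free graph. What we show is that computing its choice number
is the same problem. Our proof is also not constructive. Given an
even-hole-free graph, a colouring with $k$ colours and lists of size
$k$, we do not know whether a colouring from the lists can be found in
polynomial time when $k$ is part of the input.

Lastly, Theorem~\ref{t:char} suggests asking whether the correspondence
chromatic number of Dvo\v{r}\'ak and Postle~\cite{DP} equals the
chromatic number in all even-hole-free graphs. The two numbers differ
for even cycles, so a positive answer would give another
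characterisation of the class.

\end{document}
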